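\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\q{/\!\!/}
\def\X{\mathcal{X}}
\def\p{\mathfrak{p}}
\def\PP{\mathfrak{P}}
\def\tG{\widetilde{G}}
\def\St{\mathrm{St}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title[Character Varieties are Gorenstein in Every Characteristic]{Character Varieties of Non-abelian Free Groups are Gorenstein in Every Characteristic, and Factorial Exactly in the Simply Connected Case}
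\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group and let $F_g$ be free of rank $g\geqslant 2$. We show that the character variety $\X(F_g,G)$ is Gorenstein over every field and over $\Z$, that its class group is $\Pic(G)^g$, and that its Picard group is trivial. It is therefore factorial, or even locally factorial, exactly when the derived subgroup of $G$ is simply connected. This proves a conjecture of Lawton and Manon for $g\geqslant 2$. We also list the cases in which $\X(F_g,G)$ is a local complete intersection. For $g=1$ both the conjecture and the Gorenstein property can fail, and we give the exact criteria.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_g$ be a free group of rank $g$, let $\Bbbk$ be a field, and let $G$ be a split connected reductive $\Bbbk$--group with derived subgroup $DG$. (Over an algebraically closed field every such group is split.) A homomorphism $F_g\to G$ is a tuple $(x_1,\ldots,x_g)\in G^g$, and $G$ acts on tuples by simultaneous conjugation. The {\it $G$--character variety of $F_g$} is the normal affine variety
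\[
\X(F_g,G)=G^g\q G=\Spec \Bbbk[G^g]^G .
\]

These varieties are usually singular, and one would like to place them in the hierarchy
\[
\text{local complete intersection}\ \Rightarrow\ \text{Gorenstein}\ \Rightarrow\ \text{Cohen-Macaulay},
\]
and to know when they are factorial. The main theorem of Lawton and Manon \cite{LM} states that over $\C$ they are Gorenstein; the proof uses toric degenerations. They also show that $\X(F_g,G)$ is factorial if $DG$ is simply connected, and that $\X(F_2,\PGL_2(\C))$ and $\X(F_2,\SO_4(\C))$ are not locally factorial. They conjecture that factoriality is equivalent to $DG$ being simply connected \cite[Conjecture 2.8]{LM}.

In this paper we decide the conjecture and remove the restriction on the characteristic. Let $\mu$ be the scheme-theoretic kernel of the simply connected cover of $DG$, and let $\Lambda(G)$ be its character group. This finite abelian group is isomorphic to $\Pic(G)$, and over $\C$ it is dual to $\pi_1(DG)$. Our main result is the following.

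\begin{theorem}\label{maintheorem}
Let $g\geqslant 2$, and let $G$ be a split connected reductive group over a field of any characteristic.
\begin{enumerate}
\item $\X(F_g,G)$ is Gorenstein, with trivial canonical module.
\item $\Cl(\X(F_g,G))\cong\Lambda(G)^g$ and $\Pic(\X(F_g,G))=0$. Hence $\X(F_g,G)$ is factorial if and only if it is locally factorial, if and only if $DG$ is simply connected.
\item $\X(F_g,G)$ is a local complete intersection if and only if $G$ is a torus, or $g=3$ and $DG$ is a direct product of copies of $\SL_2$, or $g=2$ and $DG$ is a direct product of copies of $\SL_2$, $\PGL_2$ and $\SL_3$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) also hold over $\Z$ (Corollary \ref{integral}). Along the way we compute the class group of every local ring of $\X(F_g,G)$ (Theorem \ref{class-theorem}), and we show that $\X(F_g,G)$ is strongly $F$--regular in every positive characteristic (Theorem \ref{freg}).

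The remaining case $g=1$ behaves differently.

\begin{theorem}\label{rankone}
Write $G=H\times\prod_i\SO_{2n_i+1}$, where $H$ has no direct factor $\SO_{2n+1}$ with $n\geqslant1$. Then $\X(F_1,G)$ is Cohen-Macaulay, with class group $\Lambda(H)$ and trivial Picard group. It is factorial if and only if $DH$ is simply connected. It is Gorenstein if and only if the half sum of the positive roots of $H$ is a character of a maximal torus of $DH$.
\end{theorem}

Thus $\X(F_1,\SO_3)$ is factorial, so the conjecture needs $g\geqslant2$. Moreover $\X(F_1,\PGL_4(\C))$ is not Gorenstein (Example \ref{pgl4}), so the range $g\geqslant 1$ in \cite[Theorem 1.1]{LM} should read $g\geqslant 2$. The proof given there uses a trivalent graph without leaves and with first Betti number $g$, and there is no such graph for $g=1$. Theorem \ref{rankone} is read off from the known toric description of $G\q G$; see Section \ref{rankone-sec} for references.

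Part (2) of Theorem \ref{maintheorem} is proved in Section \ref{ufd-sec}. Section \ref{frob-sec} establishes the Cohen-Macaulay property in positive characteristic by adapting a method of Hashimoto. In Section \ref{gor-sec} we deduce part (1) from the fact that the canonical class is fixed by $\mathrm{Aut}(F_g)$. Section \ref{rankone-sec} treats $g=1$, and Section \ref{ci-sec} proves part (3).

\section{Factoriality}\label{ufd-sec}

We fix the following notation for the whole paper. We write $X^*(-)$ for character groups. Let $S$ be the simply connected cover of $DG$, let $Z$ be the maximal central torus of $G$, and put $\tG=S\times Z$. The kernel $K$ of the central isogeny $\tG\to G$ is a finite diagonalizable group scheme, and $\mu=\ker(K\to Z)$. Setting $M=X^*(K)$, we have
\begin{equation}\label{lambda}
\Lambda(G)=\mathrm{coker}\big(X^*(Z)\to M\big).
\end{equation}
We work with the three rings
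\[
A=\Bbbk[\tG^g],\qquad R=A^{S}=\Bbbk[\X(F_g,\tG)],\qquad B=\Bbbk[\X(F_g,G)].
\]
Translation by $K^g$ commutes with conjugation, so $A$ and $R$ are graded by $M^g$:
\[
R=\bigoplus_{\chi\in M^g}R_\chi,\qquad R_0=B .
\]
We compute $\Cl(B)$ by the usual descent from a factorial cover. Using gradings allows $K$ to be non-reduced.

For $m\in M$ let $me_i\in M^g$ have $m$ in position $i$ and $0$ elsewhere. Choose an irreducible representation of $\tG$ whose highest weight restricts to $m$ on $K$, and let $t_m$ be its trace. The highest weight has multiplicity one, so $t_m$ is non-zero on a maximal torus. We have $t_m(x_i)\in R_{me_i}$. In particular every $R_\chi$ is non-zero.

The first assertion of the next lemma is \cite[Theorem 2.3]{LM}.

\begin{lemma}\label{ufd-lemma}
The ring $R$ is factorial, and its units are the non-zero scalar multiples of the characters of $Z^g$. If $f\in R$ generates a graded ideal, then $f$ is homogeneous.
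\end{lemma}

\begin{proof}
The ring $A$ is factorial because $S^g$ is simply connected; see \cite{Popov} and \cite[\S6]{Sansuc}. By Rosenlicht's theorem a unit on a connected algebraic group is a scalar multiple of a character. So the units of $A$ are the functions described, and they lie in $R$.

Over $\overline{\Bbbk}$, let $h$ be an irreducible factor of a non-zero invariant. As $S$ is connected, $h(yxy^{-1})=u(y,x)h(x)$ for a unit $u$ on $S\times\tG^g$. Since $u(1,x)=1$ and $S$ has no non-trivial characters, $u=1$. Thus every divisor in $A$ of a non-zero element of $R$ lies in $R$, and so $R$ is factorial.

For the last claim, restrict functions to the big cell of $\tG^g$. This embeds $A$ in $C[L]$, where $C$ is a polynomial ring and $L$ is the character lattice of a maximal torus of $\tG^g$. The $M^g$--grading is induced by the restriction map $L\to M^g$. For $0\neq a\in C[L]$ let $N(a)\subset L\otimes\mathbb{R}$ be the convex hull of the support of $a$. Let $f'$ be a non-zero $M^g$--homogeneous component of $f$. By hypothesis $f'=af$ with $a\in R$, so
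\[
N(a)+N(f)=N(f')\subset N(f).
\]
This forces $N(a)=\{0\}$. Hence $a$ has degree $0$, and as $R$ is a domain, $f$ is homogeneous.
\end{proof}

The ring $B$ is a direct summand of $R$, hence normal, and $R$ is finite over $B$. By going down, height one primes of $R$ lie over height one primes of $B$. So $R$ is a reflexive $B$--module. Each summand $R_\chi$ is reflexive of rank one, since multiplication by a non-zero element of $R_{-\chi}$ embeds it in $B$.

Let $\p\subset B$ be a prime, let $\PP\subset R$ lie over it, and write $R_\p=R\otimes_BB_\p$. A homogeneous $f\in R$ has $f^{|M|}\in B$, so $f$ is a unit of $R_\p$ exactly when $f\notin\PP$. Therefore
\[
M_\p:=\{\chi\in M^g\mid R_\chi\not\subset\PP\}
\]
is the group of degrees of homogeneous units of $R_\p$.

\begin{lemma}\label{free-lemma}
If $g\geqslant2$ and $\p$ has height one, then $M_\p=M^g$.
\end{lemma}

\begin{proof}
Fix $m\in M$ and an index $i$, and choose $j\neq i$. Both of the functions
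\[
t_m(x_i)\qquad\text{and}\qquad t_m(x_ix_j)\,t_m(x_j^{-1})
\]
lie in $R_{me_i}$. Each of the maps $(x_i,x_ix_j)$ and $(x_i,x_j^{-1})$ from $\tG^g$ to $\tG^2$ is an automorphism of the variety $\tG^g$ followed by a projection. So the common zeros of our two functions have codimension at least two in $\tG^g$. The prime $\PP$ has height one, so it is generated by one element, and this element is not a unit of $A$. Hence $\PP$ cannot contain both functions, and $me_i\in M_\p$.
\end{proof}

\begin{theorem}\label{class-theorem}
Let $g\geqslant2$. The map $\chi\mapsto[R_\chi]$ induces isomorphisms
\[
\Lambda(G)^g\cong\Cl(B)\qquad\text{and}\qquad M^g/M_\p\cong\Cl(B_\p)\quad\text{for every prime }\p\subset B.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{free-lemma}, the product map $R_\chi\otimes_B R_{\chi'}\to R_{\chi+\chi'}$ is an isomorphism at every height one prime. So $\chi\mapsto[R_\chi]$ is a homomorphism $M^g\to\Cl(B)$.

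To see that it is onto, let $\mathfrak{q}\subset B$ be a height one prime and put $I=R\cap\mathfrak{q}R_\mathfrak{q}$. This is a graded ideal with $I_0=\mathfrak{q}$. The ideal $\mathfrak{q}R_\mathfrak{q}$ is principal because $B_\mathfrak{q}$ is a discrete valuation ring. Its contraction $I$ is principal because $R$ is factorial. By Lemma \ref{ufd-lemma}, $I=fR$ with $f$ homogeneous, say of degree $-\chi$. Then $\mathfrak{q}=fR_\chi\cong R_\chi$. So $M^g$ surjects onto $\Cl(B)$, and hence onto every $\Cl(B_\p)$.

Now let $B'$ be $B$ or $B_\p$, and let $R'=R\otimes_BB'$. If $R'_\chi$ contains a unit of $R'$, then it is free over $B'$. Conversely, suppose $R'_\chi=B'f$. For each height one prime $\mathfrak{q}$ of $B'$, Lemma \ref{free-lemma} shows that $f$ divides a unit of $R'_\mathfrak{q}$. So $f$ lies in no height one prime of $R'$, and $f$ is a unit.

The kernel of $M^g\to\Cl(B')$ is therefore the group of degrees of homogeneous units of $R'$. For $B'=B_\p$ this is $M_\p$. For $B'=B$ it is the image of $X^*(Z)^g$, by Lemma \ref{ufd-lemma}, and we conclude by \eqref{lambda}.
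\end{proof}

\begin{remark}\label{stabilizer}
Suppose $\Bbbk$ is algebraically closed. Let $\tilde x\in\X(F_g,\tG)$ be a closed point with image $x\in\X(F_g,G)$, and let $\p$ be the ideal of $x$. The scheme-theoretic stabilizer of $\tilde x$ in $K^g$ is $\bigcap_{\chi\in M_\p}\ker\chi$. So for $g\geqslant 2$ the local class group at $x$ is the character group of this stabilizer.
\end{remark}

The group $\mathrm{Aut}(F_g)$ acts on $R$ by substitution, and it preserves $B$. Permuting the $x_i$ permutes the entries of a degree $(m_1,\ldots,m_g)$. The substitution $x_i\mapsto x_ix_j$ replaces $m_j$ by $m_j+m_i$. Hence this substitution acts on $\Cl(B)=\Lambda(G)^g$ by
\begin{equation}\label{nielsen}
(\lambda_1,\ldots,\lambda_g)\longmapsto(\lambda_1,\ldots,\lambda_g)+\lambda_ie_j .
\end{equation}
We also recall Steinberg's theorem \cite[Theorem 6.1]{Steinberg65}: if $\phi_1,\ldots,\phi_\ell$ are the traces of the fundamental representations of $S$, then they are algebraically independent and
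\begin{equation}\label{steinberg}
\Bbbk[S]^S=\Bbbk[\phi_1,\ldots,\phi_\ell].
\end{equation}

\begin{corollary}\label{pic}
If $g\geqslant2$, then $\Pic(B)=0$.
\end{corollary}

\begin{proof}
The subgroup $\Pic(B)\subset\Cl(B)$ is stable under $\mathrm{Aut}(F_g)$. Suppose it is non-zero. Using a permutation and \eqref{nielsen}, we find in it a class $\lambda e_1$ with $\lambda\neq0$. Lift $\lambda$ to $m\in M$.

Define $R\to\Bbbk$ by restricting to the tuples $(x,1,\ldots,1)$ with $x\in S$, and then setting $\phi_1=\cdots=\phi_\ell=0$. Let $\PP$ be the kernel, and let $\p=\PP\cap B$. An element of $R_{me_1}$ restricts to a function of $\mu$--weight $\lambda\neq0$. As the $\phi_i$ are $\mu$--weight vectors, this function is a polynomial in them without constant term. So $R_{me_1}\subset\PP$. By Theorem \ref{class-theorem} the class $\lambda e_1$ is non-zero in $\Cl(B_\p)$, which is impossible for an invertible module.
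\end{proof}

A normal affine variety is factorial exactly when $\Cl=0$, and locally factorial exactly when $\Pic=\Cl$. So Theorem \ref{class-theorem} and Corollary \ref{pic} give Theorem \ref{maintheorem}(2).

\section{Steinberg modules and Frobenius splitting}\label{frob-sec}

In characteristic zero $B$ is Cohen-Macaulay by the theorem of Hochster and Roberts \cite{HR}. That theorem requires linear reductivity, so it does not apply in positive characteristic, and neither does the proof of \cite[Corollary 2.5]{LM}. For linear actions whose coordinate rings have good filtrations, Hashimoto \cite{Hashimoto01,Hashimoto12} found a substitute: one splits the Frobenius map equivariantly after tensoring with a Steinberg module. This covers invariants of matrices, and hence $G=\GL_n$. We follow his strategy. Our algebra $A$ is not positively graded, and we construct the splitting that we need by an explicit formula on the group.

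In this section $\Bbbk$ is algebraically closed of characteristic $p>0$, and $g\geqslant1$.

\subsection{Background}

For a domain $D$ of finite type over $\Bbbk$ and a power $q$ of $p$, write $D^q$ for the subalgebra of $q$th powers. One calls $D$ {\it strongly $F$--regular} if for each $0\neq c\in D$ there are a power $q$ and a $D^q$--linear map $D\to D^q$ sending $c$ to $1$. Regular domains have this property, it passes to subrings that are direct summands, and it implies that $D$ is Cohen-Macaulay \cite{HH}.

Let $S_r$ be the $r$th Frobenius kernel of $S$. Let $\St_r$ be the simple $S$--module of highest weight $(p^r-1)\rho$, where $\rho$ is the half sum of the positive roots. We use three facts from \cite{Jantzen}.
\begin{enumerate}
\item[(a)] $\St_r$ is simple and projective as an $S_r$--module (II.3.18, II.10.2).
\item[(b)] $\St_{e+s}\cong\St_e\otimes\St_s^{(e)}$, where $(e)$ denotes the $e$th Frobenius twist (II.3.17).
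\item[(c)] If $N$ is a finite dimensional $S$--module, then $\Ext^1_S(\St_r,\St_r\otimes N)=0$ for $r\gg0$.
\end{enumerate}
For (c), take $r$ so large that $(p^r-1)\rho+\nu$ is dominant for every weight $\nu$ of $N$. Then $\St_r\otimes N$ has a good filtration, by the tensor identity and Kempf vanishing. Since $\St_r$ is also a Weyl module, the vanishing follows from II.4.13.

\subsection{An equivariant splitting}

\begin{lemma}\label{splitting}
Let $q=p^r$ with $r\geqslant 1$. The inclusion $\St_r\otimes A^q\subset\St_r\otimes A$ has an $S$--equivariant $A^q$--linear retraction.
\end{lemma}

\begin{proof}
The left invariant linear forms on $\Bbbk[S_r]$ form a line \cite[I.8.7]{Jantzen}. Write a non-zero one as $f\mapsto\int f(h)\,dh$. It is invariant under conjugation by $S$, because $S$ has no non-trivial characters. Hence it is also right invariant.

On any $S_r$--module, the operator $v\mapsto\int h\cdot v\,dh$ factors through the coinvariants and takes values in the invariants. For a projective module it maps onto the invariants, as one sees on the free module $\Bbbk[S_r]^*$. Let $\pi$ be the representation of $S$ on $\St_r$. By (a), $\End(\St_r)$ is projective over $S_r$, its invariants are the scalars, and its invariant linear forms are the multiples of the trace. After rescaling $\int$ we therefore have
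\[
\int\pi(h)E\pi(h^{-1})\,dh=\tr(E)\,\mathrm{id}\qquad\text{for all }E\in\End(\St_r).
\]
In matrix entries this says $\int\pi_{ij}(h)\pi_{kl}(h^{-1})\,dh=\delta_{il}\delta_{jk}$. Consequently
\begin{equation}\label{schur}
\int\tr\big(\pi(h^{-1})E\big)\,\pi(h)\,dh=E .
\end{equation}

For $f\in\Bbbk[S]$ put $\tau(f)(x)=\int f(xh)\,dh$. The functions invariant under right translation by $S_r$ are exactly the $q$th powers \cite[I.9.5]{Jantzen}. So $\tau$ is a $\Bbbk[S]^q$--linear map $\Bbbk[S]\to\Bbbk[S]^q$, and it commutes with conjugation. Next consider the conjugation equivariant morphism
\[
\theta:S\to\End(\St_r),\qquad\theta(x)=\tr\big(\pi(x^{-1})\big)\,\pi(x).
\]
By \eqref{schur},
\[
\tau(\theta)(x)=\pi(x)\int\tr\big(\pi(h^{-1})\pi(x^{-1})\big)\,\pi(h)\,dh=\pi(x)\pi(x^{-1})=\mathrm{id}.
\]
View $\St_r\otimes\Bbbk[S]$ as the space of morphisms $f:S\to\St_r$. Then $f\mapsto\tau(\theta f)$ is an equivariant $\Bbbk[S]^q$--linear retraction onto $\St_r\otimes\Bbbk[S]^q$.

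Finally, $\St_r\otimes A=\St_r\otimes\Bbbk[S]^{\otimes g}\otimes\Bbbk[Z^g]$. Apply the retraction just constructed to each of the $g$ factors $\Bbbk[S]$ in turn, always using the same copy of $\St_r$. On $\Bbbk[Z^g]$, where $S$ acts trivially, discard the Laurent monomials that are not $q$th powers. The composite is the required map.
\end{proof}

\subsection{Passing to invariants}

\begin{theorem}\label{freg}
For every $g\geqslant1$, every connected reductive $G$ and every $p>0$, the ring $B=\Bbbk[\X(F_g,G)]$ is strongly $F$--regular. In particular it is Cohen-Macaulay.
\end{theorem}

\begin{proof}
As $B$ is a direct summand of $R$, it suffices to treat $R$. Let $0\neq c\in R$. Since $A$ is regular, there are $e\geqslant1$ and $\varphi\in\Hom_{A^{p^e}}(A,A^{p^e})$ with $\varphi(c)=1$. This Hom space is a rational $S$--module, because $A$ is generated over $A^{p^e}$ by a finite dimensional $S$--submodule. So the translates of $\varphi$ span a finite dimensional module $V$. Each translate sends $c$ to $1$. Hence evaluation at $c$ is a surjection of $S$--modules $V\to\Bbbk$.

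Apply (c) to its kernel. For some $r>e$, the map $\St_r\otimes V\to\St_r$ has an equivariant section $\sigma$. Writing $\sigma(v)=\sum v_i\otimes\varphi_i$, define
\[
\Psi_1:\St_r\otimes A\to\St_r\otimes A^{p^e},\qquad v\otimes a\mapsto\sum v_i\otimes\varphi_i(a).
\]
This map is equivariant and $A^{p^e}$--linear, and $\Psi_1(v\otimes c)=v\otimes1$.

Put $q=p^r$. The map $a\mapsto a^{p^e}$ identifies the Frobenius twist $A^{(e)}$ with $A^{p^e}$. Twisting Lemma \ref{splitting} for $r-e$ thus gives an equivariant $A^q$--linear retraction $\St_{r-e}^{(e)}\otimes A^{p^e}\to\St_{r-e}^{(e)}\otimes A^q$. Tensor it with $\St_e$. By (b), we obtain a retraction
\[
\Psi_2:\St_r\otimes A^{p^e}\to\St_r\otimes A^q .
\]

For $a\in R$, the map $v\mapsto\Psi_2\Psi_1(v\otimes a)$ is $S$--equivariant. Since $S_r$ acts trivially on $A^q$, fact (a) gives
\[
\Hom_S(\St_r,\St_r\otimes A^q)=\big(\End_{S_r}(\St_r)\otimes A^q\big)^S=(A^q)^S=R^q .
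\]
So there is a unique $\psi(a)\in R^q$ with $\Psi_2\Psi_1(v\otimes a)=v\otimes\psi(a)$ for all $v$. The map $\psi:R\to R^q$ is $R^q$--linear, and $\psi(c)=1$.
\end{proof}

\section{The Gorenstein property in every characteristic}\label{gor-sec}

We return to an arbitrary field $\Bbbk$, and assume $g\geqslant2$.

\begin{proof}[Proof of Theorem \ref{maintheorem}(1)]
Invariants commute with field extension, and the Cohen-Macaulay property may be tested over $\overline{\Bbbk}$. So $B$ is Cohen-Macaulay, by \cite{HR} in characteristic zero and by Theorem \ref{freg} otherwise.

As $B$ is geometrically normal, its canonical module $\Omega(B)$ is the reflexive hull of the module of top degree differential forms. Its class $(\lambda_1,\ldots,\lambda_g)\in\Cl(B)=\Lambda(G)^g$ is therefore fixed by every $\Bbbk$--automorphism of $B$. Given $i$, choose $j\neq i$. Invariance under \eqref{nielsen} gives $\lambda_i=0$. Hence $\Omega(B)\cong B$, and $B$ is Gorenstein \cite[Theorem 3.3.7]{BH}.
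\end{proof}

\begin{corollary}\label{integral}
Let $G$ be a split reductive group scheme over $\Z$, let $g\geqslant2$, and put $B_\Z=\Z[G^g]^G$. Then $B_\Z$ is a normal Gorenstein domain with trivial canonical module, $\Cl(B_\Z)\cong\Lambda(G)^g$, and $\Pic(B_\Z)=0$. For every Noetherian Gorenstein ring $\mathcal{O}$, the ring $\mathcal{O}[G^g]^{G}$ is Gorenstein.
\end{corollary}

\begin{proof}
The ring $B_\Z$ is torsion free, and it is finitely generated by \cite{Seshadri}. Moreover $B_\Z\otimes\mathcal{O}=\mathcal{O}[G^g]^{G}$ for every commutative ring $\mathcal{O}$. This follows from the theory of good filtrations; see \cite[Lemma 2.7]{EM} or \cite[\S2.4]{Quast}. So $\mathcal{O}\to\mathcal{O}[G^g]^{G}$ is flat, and its fibers are normal Gorenstein domains. This gives the Gorenstein assertions \cite[Corollary 3.3.15]{BH} and the normality of $B_\Z$.

It also shows that each prime number is a prime element of $B_\Z$. By Nagata's theorem, $\Cl(B_\Z)\to\Cl(B_\Z\otimes\Q)$ is an isomorphism. It carries $\Pic(B_\Z)$ into $\Pic(B_\Z\otimes\Q)=0$. In particular the canonical module, which is invertible, is trivial.
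\end{proof}

\begin{remark}
Connectedness of $G$ is needed. One component of $\X(F_3,\mathrm{O}_2(\C))$ is the quotient of $(\C^*)^3$ by inversion. It has the singularity $\C^3/\{\pm1\}$, which is not Gorenstein.
\end{remark}

\section{The space \texorpdfstring{$\X(F_1,G)$}{X(F1,G)}}\label{rankone-sec}

Let $T\subset G$ be a split maximal torus with Weyl group $W$, so that $\X(F_1,G)=T/W$. It is known that this variety is toric, and its class group and the special role of the odd orthogonal groups are known as well; see \cite{Steinberg75}, \cite[Theorems 4.1.1 and 6.1.1]{Lorenz} and \cite{Hamm}. We recall the argument in order to locate the canonical class.

\begin{lemma}\label{coroot}
If a simple coroot is not primitive in the cocharacter lattice $X_*(T)$, then $G$ has a direct factor $\SO_{2n+1}$ with $n\geqslant1$.
\end{lemma}

\begin{proof}
Let $\alpha^\vee$ be such a coroot. As $\langle\alpha,\alpha^\vee\rangle=2$, we have $\alpha^\vee=2v$ with $v\in X_*(T)$. So $\langle\beta,\alpha^\vee\rangle$ is even for every root $\beta$. By inspection of the Dynkin diagrams, the irreducible component $\Psi$ containing $\alpha$ has type $B_n$ (where $B_1=A_1$), and $\alpha$ is its short simple root.

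In standard coordinates the coroots of $\Psi$ are $\pm\varepsilon_i\pm\varepsilon_j$ and $\pm2\varepsilon_i$, and $v=\varepsilon_n$. They span a lattice $\Z^n\subset X_*(T)$ that pairs perfectly with the root lattice of $\Psi$. Hence $X_*(T)=\Z^n\oplus\Psi^\perp$. The other coroots lie in $\Psi^\perp$, and the other roots vanish on $\Z^n$. So the root datum of $\SO_{2n+1}$ splits off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
For $g=1$, \eqref{steinberg} identifies $R=\Bbbk[\phi_1,\ldots,\phi_\ell]\otimes\Bbbk[Z]$ with the semigroup algebra of the dominant weights of $\tG$. The degree of a weight is its restriction to $K$. So $B$ is the semigroup algebra of the dominant weights of $G$. For $\SO_{2n+1}$ this semigroup is $\{\lambda\in\Z^n\mid\lambda_1\geqslant\cdots\geqslant\lambda_n\geqslant0\}$, which is free. These factors only contribute polynomial variables, so we may assume $G=H$.

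Consider the semigroup of points of a lattice $L$ in a full-dimensional rational cone with primitive inner facet normals $v_1,\ldots,v_\ell$. Its algebra is Cohen-Macaulay with trivial Picard group. Its class group is the cokernel of $(v_1,\ldots,v_\ell):L\to\Z^\ell$, and its canonical class is the image of $-(1,\ldots,1)$. See \cite[Chapters 4 and 6]{BG}.

In our case $L=X^*(T)$, and by Lemma \ref{coroot} the $v_i$ are the simple coroots. So $\Z^\ell$ is the weight lattice, the image of $L$ is $X^*(T\cap DH)$, and $(1,\ldots,1)$ is the half sum $\rho$ of the positive roots. The class group is thus $\Lambda(H)$. As the Picard group is trivial, $B$ is Gorenstein exactly when the class of $\rho$ vanishes.
\end{proof}

\begin{example}\label{pgl4}
For $\PGL_n$ with $n\geqslant3$, the class of $\rho$ in $\Lambda=\Z/n\Z$ is $n(n-1)/2$. So $\X(F_1,\PGL_n)$ fails to be Gorenstein for every even $n\geqslant4$. For $n=4$ this can be seen by hand. The ring $B$ is spanned by the monomials $\phi_1^a\phi_2^b\phi_3^c$ with $a+2b+3c\equiv0\pmod 4$. Its canonical module is spanned by those with $a,b,c>0$, and it has three minimal generators: $\phi_1^3\phi_2\phi_3$, $\phi_1\phi_2^2\phi_3$ and $\phi_1\phi_2\phi_3^3$.
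\end{example}

\section{Complete intersections}\label{ci-sec}

We now prove Theorem \ref{maintheorem}(3). For $\SL_n(\C)$ the complete intersection cases go back to Le Bruyn and Teranishi \cite{LT}; see \cite[Example 2.7]{LM}. Let $g\geqslant2$. We may assume that $\Bbbk$ is algebraically closed. We abbreviate ``local complete intersection'' to lci, and use three known results.
\begin{enumerate}
\item[(A)] For a flat local map of Noetherian local rings, the target is a complete intersection if and only if the source and the closed fiber are \cite{Avramov}.
\item[(B)] If the algebra of a positive affine semigroup of rank $d\geqslant2$ is a complete intersection, then its cone has at most $2d-2$ extreme rays \cite[Corollary 3.4]{FMS}.
\item[(C)] An lci variety that is factorial at all points of codimension at most $3$ is locally factorial \cite[XI, Corollaire 3.14]{SGA2}.
\end{enumerate}

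By (A), a torsor under a finite diagonalizable group scheme is lci if and only if its base is. The map $\X(F_g,DG)\times Z^g\to\X(F_g,G)$ is a torsor under $(Z\cap DG)^g$. So we may assume that $G=S/\mu$ is semisimple. Then $\tG=S$ and $K=\mu$.

\subsection{A toric chart}

Let $T$ now be a maximal torus of $S$, with root system $\Phi$ and Weyl group $W$. Put
\[
\Sigma=\Big\{(a_{\alpha,j})\in\Z_{\geqslant0}^{\Phi\times\{2,\ldots,g\}}\ \Big|\ \sum_{\alpha,j}a_{\alpha,j}\,\alpha=0\Big\},\qquad Y=\Spec\Bbbk[\Sigma].
\]
Let $T^\circ\subset T$ be the open set where no root takes the value $1$. Since $S$ is simply connected, $W$ acts freely on $T^\circ$. The conjugation map $S/T\times T^\circ\to S\times_{T/W}T^\circ$ is an isomorphism, as both sides are $W$--torsors over the regular semisimple locus. Map $\X(F_g,S)$ to $T/W=S\q S$ using $x_1$. Invariants commute with flat base change, so
\[
\X(F_g,S)\times_{T/W}T^\circ\cong T^\circ\times\big(S^{g-1}\q T\big),
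\]
and this space is \'etale over $\X(F_g,S)$.

The big cell of $S$ is the non-vanishing locus of a function invariant under conjugation by $T$. It is $T$--equivariantly the product of $T$ and the root subgroups. So $T^{g-1}\times Y$ is open in $S^{g-1}\q T$. We obtain an \'etale map
\begin{equation}\label{chart}
T^\circ\times T^{g-1}\times Y\to\X(F_g,S),
\end{equation}
which over the vertex of $Y$ sends a tuple in $T^g$ to its class. In particular $\dim\X(F_g,S)=(g-1)\dim S$.

\begin{lemma}\label{types}
Suppose $S\neq1$ and $\X(F_g,G)$ is lci. Then either $g=2$ and each simple factor of $S$ is $\SL_2$ or $\SL_3$, or $g=3$ and each simple factor is $\SL_2$.
\end{lemma}

\begin{proof}
On the open subset of $\X(F_g,S)$ where all the $t_m(x_i)$ are non-zero, there are homogeneous units of every degree. This subset is thus a $\mu^g$--torsor over an open subset of $\X(F_g,G)$, and so it is lci. It contains the class of a general tuple in $T^g$. By \eqref{chart}, $Y$ is lci at its vertex. Hence the positively graded algebra $\Bbbk[\Sigma]$ is a complete intersection.

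The elements of $\Sigma$ supported on a given subset of $\Phi\times\{2,\ldots,g\}$ form a face $\Sigma'$. In a minimal $\Sigma$--graded presentation of $\Bbbk[\Sigma]$, the generators and relations with degree in $\Sigma'$ present $\Bbbk[\Sigma']$. These relations are part of a homogeneous regular sequence, so $\Bbbk[\Sigma']$ is a complete intersection too.

Take the subset to consist of $n\leqslant g-1$ copies of a root subsystem $\Psi$. Then $\Sigma'$ has rank $d=n|\Psi|-\mathrm{rank}\,\Psi$. Its extreme rays correspond to the minimal subfamilies that satisfy a linear relation with positive coefficients. We count them in five cases, sorted by the size of the subfamily.
\[
\begin{array}{c|c|l|c}
\Psi&n&\text{extreme rays}&2d-2\\ \hline
A_1&3&9&8\\
A_2&2&12+16=28&18\\
A_3&1&6+8+6=20&16\\
B_2&1&4+8=12&10\\
G_2&1&6+40=46&18
\end{array}
\]
In rank at most two, the subfamilies are the opposite pairs and the triples whose convex hull has $0$ in its interior. For $A_3$ they are the oriented cycles of length $2$, $3$ and $4$ on four vertices. Each row violates (B). The first row excludes $g\geqslant4$, and the second excludes $A_2$ when $g=3$. The last three exclude every irreducible root system other than $A_1$ and $A_2$.
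\end{proof}

\subsection{The three remaining varieties}

\begin{lemma}\label{small}
For $(g,n)=(2,2)$, $(3,2)$ and $(2,3)$, the variety $\X(F_g,\SL_n)$ is lci, and so is $\X(F_2,\PGL_2)$. The fixed locus in $\X(F_g,\SL_n)$ of a subgroup scheme of order $n$ of $\mu_n^g$ has codimension $2$ in the first case, and at least $4$ in the other two.
\end{lemma}

\begin{proof}
Let $f$ be an invariant on $\SL_n^g$ of $\mu_n^g$--weight $(d_1,\ldots,d_g)$. Then $f\cdot\prod z_i^{d_i}$ descends from $(\SL_n\times\mathbb{G}_m)^g$ to $\GL_n^g$. After multiplying by powers of determinants, we see that $f$ is the restriction of a polynomial invariant of $g$ matrices. These are generated by the coefficients of the characteristic polynomials of words \cite{Donkin}. Also, $\mathrm{Aut}(F_g)$ permutes the subgroup schemes of order $n$ transitively. So it is enough to consider $\mu_n\times1\times\cdots\times1$.

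For $n=2$ write $u_{i\cdots j}=\tr(x_i\cdots x_j)$. We use the trace identities of Vogt and Fricke (see \cite{Goldman}), which have integer coefficients. For $g=2$ they show that $u_1,u_2,u_{12}$ generate, so $\X(F_2,\SL_2)=\mathbb{A}^3$. The fixed locus is $u_1=u_{12}=0$. The ring of $\X(F_2,\PGL_2)$ is generated by $u_1^2$, $u_2^2$, $u_{12}^2$ and $u_1u_2u_{12}$, so this variety is a hypersurface (compare \cite{Sikora}).

For $g=3$ the seven functions $u_1,u_2,u_3,u_{12},u_{13},u_{23},u_{123}$ generate. The dimension is $6$, so we have a hypersurface. On the fixed locus $u_1=u_{12}=u_{13}=u_{123}=0$, and Fricke's relation becomes
\[
u_2^2+u_3^2+u_{23}^2-u_2u_3u_{23}=4 .
\]
So the fixed locus has dimension at most $2$.

For $n=3$, Nakamoto \cite{Nakamoto} shows that in every characteristic the invariants of two matrices are generated by the two determinants and nine further bihomogeneous elements. Their degrees in $x_1$ are $0,0,1,1,1,2,2,2,3$. So $\X(F_2,\SL_3)$, which has dimension $8$, is a hypersurface in $\mathbb{A}^9$. Six of the coordinates vanish on the fixed locus, which therefore has dimension at most $3$.
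\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}(3)]
The character variety of a product of groups is the product of their character varieties. So the cases listed are lci by Lemma \ref{small}.

Conversely, suppose that $G$ is semisimple and $\X(F_g,G)$ is lci. When $g=2$ we may discard all direct factors $\PGL_2$ of $G$, by (A). In view of Lemma \ref{types}, it remains to show that $\mu$ is trivial.

Let $C\subset\mu^g$ be a subgroup scheme of prime order. Its fixed locus in $\X(F_g,S)$ is the product of its fixed loci in the varieties $\X(F_g,S')$, where $S'$ runs over the simple factors of $S$. By Lemma \ref{small} it has codimension at least $4$, unless $g=2$ and $C$ projects non-trivially to just one factor $S'$, which is $\SL_2$. In that case $\mu$ contains the center of $S'$. Then $\PGL_2$ is a direct factor of $G$, which we have excluded.

There are finitely many such $C$, and every non-trivial subgroup scheme of $\mu^g$ contains one. By Remark \ref{stabilizer}, $\X(F_g,G)$ is locally factorial outside a closed set of codimension at least $4$. By (C) it is locally factorial everywhere. Theorem \ref{maintheorem}(2) now shows that $\mu$ is trivial.
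\end{proof}

\end{document}
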